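\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\title{New Sphere Packings on Both Sides of Dimension 72}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct sphere packings in the eleven dimensions $66$--$71$ and $73$--$77$ that are denser than any we know of. Below $72$ we apply the antipode construction to Nebe's lattice $\Gamma_{72}$, and beat every cross-section of that lattice by $14\%$ to $52\%$. Above $72$ we show that every extremal even unimodular lattice of dimension $72$ has many holes of depth at least $\sqrt5$, and stack layers over them. This gains up to a factor $2.05$ over the standard stacking.
\end{abstract}

\section{Introduction}

A packing of $\mathbb R^n$ by spheres of radius $r$, with $\rho$ centers per unit volume, has center density $\delta=\rho r^n$. Its density is $V_n\delta$, where $V_n$ is the volume of the unit ball. The sphere packing problem asks for the largest value of $\delta$. The norm of a vector will mean its squared length, so a lattice $\Lambda$ of minimal norm $\mu$ has $\delta=(\mu/4)^{n/2}/\sqrt{\det\Lambda}$.

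The problem has been solved for $n\le3$ \cite{hales}, for $n=8$ \cite{viazovska} and for $n=24$ \cite{ckmrv}. In high dimensions there are lattice packings of density at least $cn^2\log\log n\cdot2^{-n}$ \cite{ggs}, by a refinement of Klartag's method \cite{klartag}.

In moderate dimensions, many of the best packings known are derived from a few exceptional lattices. The antipode construction of Conway and Sloane \cite{cs96} improves on the cross-sections of the Leech lattice $\Lambda_{24}$ and of $P_{48p}$. Chen, Hu, Li, Wang and Wu \cite{chen} found that it often does better when applied to a cross-section that is not the densest, and set records in seven dimensions. Dorofeev, Sun and Wang \cite{dsw} went on to dimensions $38$--$43$. The next exceptional lattice is Nebe's even unimodular lattice $\Gamma_{72}$ of minimal norm $8$ \cite{nebe}. We know of no published records for the dimensions around it, and the recent table of lattice packings in \cite{zubrilina} leaves them blank.

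Table \ref{tab} lists our packings. For $n<72$ we compare with an upper bound for all cross-sections of $\Gamma_{72}$, taken with the inherited radius. For $n>72$ we compare with the standard stacking of copies of $\Gamma_{72}$. Both reference values are derived in Section 3.

These results fall short of the main open questions. They do not show that lattices are suboptimal in any dimension, and they do not improve the asymptotic bounds. The packings below dimension $72$ are a direct continuation of \cite{cs96,chen}. The new ingredient is Theorem \ref{layer}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Dimension & Reference packing & $\log_2\delta$ & Our construction & $\log_2\delta$ & Ratio\\
\hline
66 & Cross-section & 26.208 & Antipode & 26.596 & 1.309\\
67 & Cross-section & 27.500 & Antipode & 27.832 & 1.259\\
68 & Cross-section & 29.000 & Antipode & 29.597 & 1.513\\
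69 & Cross-section & 30.500 & Antipode & 31.102 & 1.517\\
70 & Cross-section & 32.208 & Antipode & 32.729 & 1.436\\
71 & Cross-section & 34.000 & Antipode & 34.195 & 1.145\\
\hline
73 & Standard stacking & 35.500 & Layers over $A_1$ & 35.708 & 1.155\\
74 & Standard stacking & 35.208 & Layers over $A_2$ & 35.623 & 1.333\\
75 & Standard stacking & 35.000 & Layers over $A_3$ & 35.623 & 1.540\\
76 & Standard stacking & 35.000 & Layers over $D_4$ & 35.830 & 1.778\\
77 & Standard stacking & 35.000 & Layers over $D_5$ & 36.038 & 2.053\\
\hline
\end{tabular}
\caption{Center densities near dimension $72$.}
\label{tab}
\end{table}

\section{The Two Constructions}

The antipode construction lowers the dimension. It keeps the points of a lattice that lie over a small set in a subspace, and projects them along that subspace. The following is the theorem of \cite{cs96}, with a pigeonhole step added so that the sublattice need not be primitive.

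\begin{theorem}\label{anti}
Let $\Lambda$ be a self-dual lattice of dimension $n$ and minimal norm $\mu$, and let $K\subset\Lambda$ be a sublattice of rank $k<n$. Let $S$ be a finite subset of the dual lattice $K^*$ whose squared distances are at most $\beta<\mu$. Then there is a packing of dimension $n-k$ with
\[
\delta\ \ge\ \frac{|S|}{\sqrt{\det K}}\left(\frac{\mu-\beta}{4}\right)^{(n-k)/2}.
\]
\end{theorem}

\begin{proof}
Let $U$ be the span of $K$, and put $V=U^\perp$, $K'=\Lambda\cap U$ and $j=[K':K]$. Write $\pi_U,\pi_V$ for the orthogonal projections. Since $\Lambda$ is self-dual, $\pi_U(\Lambda)=K'^*$, and $L=\Lambda\cap V$ has determinant $\det K'=j^{-2}\det K$.

The index of $K'^*$ in $K^*$ is $j$, so one of its cosets contains at least $|S|/j$ points of $S$. Translate these points to a subset $S'$ of $K'^*$. If $w\ne w'$ are vectors of $\Lambda$ with $\pi_U(w),\pi_U(w')\in S'$, then
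\[
|\pi_V(w-w')|^2=|w-w'|^2-|\pi_U(w-w')|^2\ge\mu-\beta .
\]
The points $\pi_V(w)$ therefore form $|S'|$ disjoint translates of $L$, and carry disjoint spheres of radius $\sqrt{\mu-\beta}/2$. There are $|S'|/\sqrt{\det L}\ge|S|/\sqrt{\det K}$ of them per unit volume.
\end{proof}

The second construction raises the dimension by placing translates of a lattice over one another's holes, as for the laminated lattices \cite[Ch.~6]{splag}. We find the holes by counting classes modulo $2$, as Conway did for the Leech lattice \cite[Ch.~12]{splag}. We make them compatible by averaging over totally singular subspaces, a device familiar from self-dual codes \cite{mst}.

We use one standard fact \cite[Ch.~7]{splag}. Every even unimodular lattice of dimension $72$ and minimal norm $8$ has theta series
\[
\sum_m N_{2m}q^m=E_4^9-2160E_4^6\Delta+965520E_4^3\Delta^2-27302400\Delta^3,
\]
where $N_{2m}$ is the number of vectors of norm $2m$, $E_4$ is the normalized Eisenstein series of weight $4$, and $\Delta$ is the normalized cusp form of weight $12$. In particular
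\begin{equation}\label{theta}
N_8=6218175600,\qquad N_{10}>0,\qquad N_{12}<10^{16},\qquad N_{16}<2.131\cdot10^{20}.
\end{equation}

\begin{theorem}\label{layer}
Let $\Lambda$ be an even unimodular lattice of dimension $72$ and minimal norm $8$. Then the covering radius of $\Lambda$ is at least $\sqrt5$. Moreover, let $R$ be an even lattice of rank $k\le36$ with at most $44$ vectors of norm $2$. Then there is a lattice packing of dimension $72+k$ with
\[
\delta=\frac{2^{36}}{\sqrt{\det R}}\left(\frac43\right)^{k/2}.
\]
\end{theorem}

\begin{proof}
The function $Q(x)=|x|^2/2 \bmod 2$ is a nondegenerate quadratic form of plus type on $\Lambda/2\Lambda$. It has $2^{71}+2^{35}-1$ nonzero singular classes, and it has totally singular subspaces of dimension $36$.

All norms in a singular class are divisible by $4$. Call a nonzero singular class \emph{shallow} if it contains a vector of norm $8$, $12$ or $16$, and \emph{deep} otherwise. Every vector of a deep class has norm at least $20$. Since $x$ and $-x$ lie in the same class, \eqref{theta} shows that the proportion of shallow classes is
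\[
p\le\frac{N_8+N_{12}+N_{16}}{2\cdot2^{71}}<0.0452<\frac1{22}.
\]
So deep classes exist. If $x$ lies in one, then $x/2$ has squared distance at least $5$ from $\Lambda$. This proves the first assertion.

Fix an injective linear map $\varphi_0:R/2R\to\Lambda/2\Lambda$ with totally singular image. Let $\varphi=g\circ\varphi_0$, where $g$ is a uniformly random element of the orthogonal group of $Q$. By Witt's theorem this group is transitive on the nonzero singular classes. A vector $z\in R$ of norm $2$ does not lie in $2R$, so $\varphi(z)$ is shallow with probability $p$. There are at most $22$ pairs $\pm z$ of such vectors, and $22p<1$. Hence we can fix $\varphi$ so that $\varphi(z)$ is deep for all of them.

Now put
\[
\Lambda'=\Bigl\{\bigl(\tfrac12x,\ \sqrt{3/2}\,z\bigr):\ x\in\Lambda,\ z\in R,\ x+2\Lambda=\varphi(z)\Bigr\}.
\]
This is a lattice. Its section $z=0$ is $\Lambda$, and its projection to the last $k$ coordinates is $\sqrt{3/2}\,R$. Thus $\det\Lambda'=(3/2)^k\det R$. A nonzero vector of $\Lambda'$ has norm $\frac14|x|^2+\frac32|z|^2$, and there are four cases.
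\begin{itemize}
\item If $z=0$, then $x/2$ is a nonzero vector of $\Lambda$, so the norm is at least $8$.
\item If $|z|^2=2$, then $|x|^2\ge20$, so the norm is at least $5+3$.
\item If $|z|^2=4$, then $z\notin2R$. Hence $x\ne0$, and the norm is at least $2+6$.
\item If $|z|^2\ge6$, then the norm is at least $9$.
\end{itemize}
So $\Lambda'$ has minimal norm $8$, and $\delta=2^{(72+k)/2}/\sqrt{\det\Lambda'}$ is as stated.
\end{proof}

\section{Results}

We recall the shape of Nebe's lattice \cite{nebe}. There are sublattices $M,N$ of $\Lambda_{24}$, each similar to $\Lambda_{24}$, with $M+N=\Lambda_{24}$ and $M\cap N=2\Lambda_{24}$, such that
\[
\Gamma_{72}=\tfrac1{\sqrt2}\{(m+a,\,m+b,\,m+c):\ m\in M,\ a,b,c\in N,\ a+b+c\in2\Lambda_{24}\}.
\]
Taking $m=b=c=0$ shows that $\Gamma_{72}$ contains $\sqrt2\,\Lambda_{24}$. So if $\mathbf K_0$ is the Gram matrix of a sublattice of $\Lambda_{24}$, then $2\mathbf K_0$ is the Gram matrix of a sublattice of $\Gamma_{72}$.

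The cross-section of $\Gamma_{72}$ orthogonal to a primitive sublattice $K$ of rank $k$ has center density $2^{(72-k)/2}/\sqrt{\det K}$. The lattice $K$ has minimal norm at least $8$. The known Hermite constants \cite[Ch.~1]{splag} then give
\[
\det K\ge 8,\ 48,\ 256,\ 1024,\ 4096,\ 12288\qquad\text{for }k=1,\dots,6.
\]
These are the reference values in the upper half of Table \ref{tab}.

In dimensions $67$--$71$ we apply Theorem \ref{anti} as in \cite{chen}. Given the Gram matrix $\mathbf K$ of a basis of $K$, put $\mathbf M=\mathbf K^{-1}$, and let $S$ consist of the origin and the dual basis. Then $|S|=k+1$, and $\beta$ is the largest of the numbers $\mathbf M_{ii}$ and $\mathbf M_{ii}+\mathbf M_{jj}-2\mathbf M_{ij}$. For dimensions $69$, $68$ and $67$, the matrix $\mathbf K/2$ is the Gram matrix of the Leech vectors listed in \cite{chen} for dimensions $21$, $20$ and $19$ respectively.

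\paragraph{Dimension 71.} By \eqref{theta} we may take $\mathbf K=[10]$. Then $\beta=1/10$, and
\[
\delta\ge\frac2{\sqrt{10}}\left(\frac{79}{40}\right)^{35.5}=2^{34.194\ldots}.
\]

\paragraph{Dimension 70.} Two minimal Leech vectors at $120^\circ$ give
\[
\mathbf K=\begin{bmatrix}8&-4\\-4&8\end{bmatrix},\qquad
\mathbf M=\frac1{12}\begin{bmatrix}2&1\\1&2\end{bmatrix}.
\]
Here $\det\mathbf K=48$ and $\beta=1/6$, so
\[
\delta\ge\frac3{\sqrt{48}}\left(\frac{47}{24}\right)^{35}=2^{32.729\ldots}.
\]

\paragraph{Dimension 69.} We use
\[
\mathbf K=2\begin{bmatrix}4&-2&-1\\-2&4&-1\\-1&-1&4\end{bmatrix},\qquad
\mathbf M=\frac1{24}\begin{bmatrix}5&3&2\\3&5&2\\2&2&4\end{bmatrix}.
\]
Here $\det\mathbf K=288$ and $\beta=5/24$, so
\[
\delta\ge\frac4{\sqrt{288}}\left(\frac{187}{96}\right)^{34.5}=2^{31.101\ldots}.
\]

\paragraph{Dimension 68.} Let $I$ and $J$ be the $4\times4$ identity and all-ones matrices. We use $\mathbf K=2(5I-J)$, with $\mathbf M=(I+J)/10$. Here $\det\mathbf K=2000$ and $\beta=1/5$, so
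\[
\delta\ge\frac5{\sqrt{2000}}\left(\frac{39}{20}\right)^{34}=2^{29.597\ldots}.
\]

\paragraph{Dimension 67.} We use
\[
\mathbf K=2\begin{bmatrix}4&0&0&-1&-1\\0&4&0&-2&-1\\0&0&4&-1&-2\\-1&-2&-1&4&0\\-1&-1&-2&0&4\end{bmatrix},\qquad
\mathbf M=\frac1{120}\begin{bmatrix}21&9&9&12&12\\9&29&13&20&16\\9&13&29&16&20\\12&20&16&32&16\\12&16&20&16&32\end{bmatrix}.
\]
Here $\det\mathbf K=9600$ and $\beta=4/15$, so
\[
\delta\ge\frac6{\sqrt{9600}}\left(\frac{29}{15}\right)^{33.5}=2^{27.832\ldots}.
\]

\paragraph{Dimension 66.} The Leech lattice contains $\sqrt3\,E_6^*$, which is Curtis's $S$-lattice of type $2^{27}3^{36}$ \cite{curtis}. So we may take $K=\sqrt6\,E_6^*$, with $\det K=15552$ and $K^*=E_6/\sqrt6$. The sublattice $A_5\subset E_6$ contains six points at mutual squared distance $2$. This gives $|S|=6$ and $\beta=1/3$, so
\[
\delta\ge\frac6{\sqrt{15552}}\left(\frac{23}{12}\right)^{33}=2^{26.596\ldots}.
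\]

\paragraph{Dimensions 73--77.} The root lattices $A_1,A_2,A_3,D_4,D_5$ have $2,6,12,24,40$ roots and determinants $2,3,4,4,4$. Theorem \ref{layer} applies to each of them, and gives lattice packings with
\[
2^{-36}\delta=\sqrt{\tfrac23},\qquad\frac4{3\sqrt3},\qquad\frac4{3\sqrt3},\qquad\frac89,\qquad\frac{16}{9\sqrt3}.
\]

The standard stacking uses instead the similarity $\alpha$ of $\Gamma_{72}$ that doubles norms, where $\alpha=(1+\sqrt{-7})/2$ \cite{nebe}. It takes $\varphi$ with image in $\alpha\Gamma_{72}/2\Gamma_{72}$. This guarantees holes of squared depth $4$, so the layers are indexed by $\sqrt2\,R$, and $\delta=2^{36}/\sqrt{\det R}$. These are the reference values in the lower half of Table \ref{tab}. Theorem \ref{layer} exceeds them by the factor $(4/3)^{k/2}$.

\paragraph{Remark.} We do not claim that these packings are the best that the two methods can give. For $k\ge2$ we used only sublattices $K$ of $\sqrt2\,\Lambda_{24}$, and sublattices of $\Gamma_{72}$ with odd inner products may do better. Theorem \ref{layer} stops at $D_5$ only because the union bound allows no more than $22$ pairs of roots.

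\end{document}
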